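# Rydberg interaction potentials without a radial basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg pair potentials are normally obtained by diagonalizing a truncated multipole Hamiltonian in a truncated basis, one principal quantum number at a time, with cutoffs found by trial. We show that both radial quantum numbers can be eliminated exactly when the effective principal quantum number $\nu$ is large. Starting from the untruncated Coulomb interaction, we prove the limiting form of the potentials and their overlaps for distances from just above $4\nu^2$, inside the Le Roy radius, up to $o(\nu^{8/3})$. At short distances the spectrum is an explicit classical distribution. At $R\sim\nu^{7/3}$ it follows from a product of four operators acting on angular momenta only. Further out, and away from Förster resonances, it follows from a Hill equation, so that the van der Waals law sets in at $R\sim\nu^{5/2}$ rather than $\nu^{7/3}$. The coefficient of $\nu^{11}$ in $C_6$, so far summed numerically, is a trigonometric function of the quantum defects with two universal constants. With a semiclassical $1/\nu$ correction, it reproduces published strontium values to within 1–3%.

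## I. Introduction

The interaction between Rydberg atoms underlies blockade gates, spin simulators and few-photon optics. Its quantitative description rests on the procedure set out by Weber *et al.* [1] and also implemented in the ARC library [2]: the interaction is expanded in multipoles, written in a finite basis of pair states, and diagonalized at each distance. The present version of this approach includes multichannel atoms and structured environments and is an order of magnitude faster [3]. It still requires distances beyond the Le Roy radius, and its cutoffs must be tested case by case. Converged calculations can need more than $10^4$ pair states [4].

In the perturbative regime, the scaling $C_6\propto n^{11}$ is well known, but the prefactor is summed numerically and fitted by polynomials [5,6]. The sum has been separated into angular channels [7,8], which leaves a double sum over principal quantum numbers in each channel. Perturbation theory is usually estimated to fail at $R\propto n^{7/3}$ [6].

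In this paper, we carry out the radial sums analytically in the limit of large $n$, to all orders in the interaction. We build on three known ideas. Rydberg matrix elements approach Fourier integrals over a Kepler orbit [9]. Quantum defect theory for one Rydberg electron can be read as a map with one core collision per orbit [10]. A slow resonant phase obeys a pendulum equation, as for microwave-driven atoms [11]. To our knowledge, the following results for a pair of atoms are new:

1. The spectrum down to $R>4\nu^2$, with all multipole orders (Sec. II C).
2. Non-perturbative potentials without radial cutoffs, and an a priori bound for the remaining angular cutoff (Sec. II D).
3. A Hill equation for the long-range potentials, and $C_6$ in closed form (Sec. II E).
4. A sign rule for $C_6$ and the scale $\nu^{5/2}$ for the onset of the van der Waals law (Sec. III).

The theorems are limit statements, and we prove no convergence rate. At a given moderate $n$, a converged diagonalization remains more accurate where it applies.

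## II. Rydberg interaction

### A. Hamiltonian

We use atomic units and the two-electron model of Ref. [1], with distinguishable electrons and $\mathbf R=R\mathbf e_z$:

$$
H=H_0+H_{\rm int},\qquad H_0=h\otimes1+1\otimes h,
$$

$$
H_{\rm int}=\frac1R+\frac1{|\mathbf R+\mathbf r_2-\mathbf r_1|}-\frac1{|\mathbf R-\mathbf r_1|}-\frac1{|\mathbf R+\mathbf r_2|}. \tag{1}
$$

Here $h=-\frac12\nabla^2-1/r+V_{\rm core}$. In the channel $c=(l,j,m)$, the core potential is a continuous real function $V_{lj}(r)$ with $|V_{lj}|\le C/[r(1+r)^2]$, where $C$ is independent of the channel. The spin may be dropped throughout. We assume that the levels of each channel are $-1/(2\nu_{n,c}^2)$ with

$$
\nu_{n,c}=n-\delta_c+o(1/n), \tag{2}
$$

as given by the Rydberg–Ritz formula [12]. Nothing is truncated, and $H$ contains the continuum.

We consider the state $\psi=|nl_0j_0m_1;nl_0j_0m_2\rangle$, with $l_0,j_0$ fixed and $n\to\infty$. Its effective quantum number is $\nu$, its quantum defect $\delta_0$, and its energy $E_0=-1/\nu^2$. We call the channels $(l_0,j_0,m)$ the target multiplet and define

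$$
\alpha_c=\delta_0-\delta_c,\qquad \lambda=\frac{\nu^2}{R},\qquad g=\frac{\nu^7}{R^3}=\nu\lambda^3 .
$$

In the coordinates $\mathbf x_i=\mathbf r_i/\nu^2$, we have $\nu^3H_{\rm int}=g\,v_\lambda$ with

$$
v_\lambda=\frac1{\lambda^2}\left[1+\frac1{|\mathbf e_z+\lambda(\mathbf x_2-\mathbf x_1)|}-\frac1{|\mathbf e_z-\lambda\mathbf x_1|}-\frac1{|\mathbf e_z+\lambda\mathbf x_2|}\right]. \tag{3}
$$

Its limit $v_0=\mathbf x_1\cdot\mathbf x_2-3z_1z_2$ is the dipole-dipole interaction.

A potential calculation yields energies $E_k$ and overlaps $|\langle\psi|\varphi_k\rangle|^2$. Together they form the spectral measure of $H$ in the state $\psi$, which we call the *weighted spectrum*. Convergence of weighted spectra means weak convergence of measures. Equivalently, the survival amplitude of $\psi$ converges at every scaled time.

### B. Kepler representation

A low-$l$ Rydberg electron moves along a ray of direction $\boldsymbol\Omega$, on the radial Kepler orbit

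$$
r/\nu^2=\rho(\theta)=1-\cos\eta,\qquad\theta=\eta-\sin\eta\in[0,2\pi].
$$

We represent the level $n+k$ of channel $c$ by the function

$$
|s,c\rangle=\frac{e^{is(\theta-\pi)}}{\sqrt{2\pi}}\,|c\rangle,\qquad s=k+\alpha_c, \tag{4}
$$

where $|c\rangle$ is the spin-angular function. By Eq. (2), its scaled energy is

$$
\epsilon=\nu^3\Big(E-\frac{E_0}2\Big)=s-\frac{3s^2}{2\nu}+o(1/\nu). \tag{5}
$$

Products of two functions (4) form an orthonormal basis of the space $\mathcal K$ of square-integrable spinor functions of $(\theta_1,\boldsymbol\Omega_1,\theta_2,\boldsymbol\Omega_2)$. Let $\mathcal D$ be their finite linear span. The map $J$ sends each basis function to the corresponding pair state, with radial functions positive at large $r$, or to zero if that state does not exist. Thus $\|J\|\le1$ and $\langle Jf,Jf'\rangle\to\langle f,f'\rangle$. The state $\psi$ is the image of the constant function $f_0=|m_1m_2\rangle/2\pi$.

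**Lemma 1.** *Let $\Phi$ be continuous and polynomially bounded on $\mathbb R^6$. For $f\in\mathcal D$,*

$$
\big\|\Phi(\mathbf x_1,\mathbf x_2)Jf-J\,\Phi(\rho_1\boldsymbol\Omega_1,\rho_2\boldsymbol\Omega_2)f\big\|\to0,\qquad\rho_i=\rho(\theta_i).
$$

*If $\Phi$ is bounded, this holds for all $f\in\mathcal K$.*

The proof is in Appendix A. Since the convergence is in norm, no strength is lost to distant levels or to the continuum.

The linear term of Eq. (5) defines the operator $K_0$ with eigenvalues $s_1+s_2$. It generates the motion $\theta_i\to\theta_i+\tau$. Whenever $\theta_i$ passes from $2\pi$ to $0$, the wave function is multiplied by the core scattering operator

$$
S_i=\sum_c e^{-2\pi i\alpha_c}|c\rangle\langle c|_i .
$$

The dipole-dipole interaction becomes multiplication by

$$
W=\rho_1\rho_2\,w,\qquad w=\boldsymbol\Omega_1\cdot\boldsymbol\Omega_2-3\Omega_{1z}\Omega_{2z},\qquad\|W\|\le8 .
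$$

The convergence statements in the next three subsections are proved in Appendix B.

### C. Short distances

**Theorem 1.** *Let $g\to\infty$ and $\lambda\to\lambda_\infty\in[0,1/4)$. The weighted spectrum of $R^3(H-E_0)/\nu^4$ converges to the probability distribution of $v_{\lambda_\infty}(\rho_1\boldsymbol\Omega_1,\rho_2\boldsymbol\Omega_2)$. Here $\theta_1,\theta_2$ are independent and uniform, and the $\boldsymbol\Omega_i$ follow the angular densities of the two atoms.*

This is the quasistatic line shape of line-broadening theory. It describes the envelope of the dense potential curves and does not depend on the quantum defects.

By the Legendre expansion, the term of order $R^{-\varrho}$ contributes at most $48(4\lambda)^{\varrho-3}$ to $v_\lambda$ on the orbits. For $\lambda\ge1/4$ the electrons can meet and $v_\lambda$ is unbounded. The limiting multipole series therefore converges uniformly exactly for $R>4\nu^2$. For comparison, the Le Roy radius is $2\sqrt{10}\,\nu^2\approx6.3\,\nu^2$.

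### D. Intermediate distances

The relative phase $\varphi=\theta_1-\theta_2 \bmod 2\pi$ is conserved by $K_0$ and $W$. We define

$$
a(\varphi)=\frac1{2\pi}\int_0^{2\pi-\varphi}\rho(t)\rho(t+\varphi)\,dt,\qquad\bar a(\varphi)=a(2\pi-\varphi). \tag{6}
$$

**Theorem 2.** *Let $g$ tend to a finite positive value. The weighted spectrum of $\nu^3(H-E_0)$ converges to that of $K=K_0+gW$ in the state $f_0$. At fixed $\varphi$, a number $\mathcal E$ lies in the spectrum of $K$ exactly if $e^{-2\pi i\mathcal E}$ lies in the spectrum of*

$$
U(\varphi)=S_2\,e^{-2\pi ig\bar a(\varphi)w}\,S_1\,e^{-2\pi iga(\varphi)w}. \tag{7}
$$

To derive Eq. (7), we follow the line $\theta_2=t$, $\theta_1=t+\varphi\bmod2\pi$. On it, $K=-i\partial_t+g\rho_1\rho_2w$. Between core passages the angular operator $w$ is constant, so no time ordering is needed. Electron 1 passes its core at $t_1=2\pi-\varphi$. With $I(t)=\int_0^t\rho_1\rho_2\,dt'$, the propagator along the line is

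$$
T(t)=\begin{cases}e^{-igI(t)w},&t<t_1,\\ e^{-ig[I(t)-I(t_1)]w}\,S_1\,e^{-igI(t_1)w},&t>t_1.\end{cases}
$$

We have $I(t_1)=2\pi a$ and $I(2\pi)-I(t_1)=2\pi\bar a$. The unitary substitution $f(t)=T(t)y(t)$ turns $K$ into $-i\partial_t$. The passage of electron 2 imposes $y(0)=S_2T(2\pi)y(2\pi)=Uy(2\pi)$. The spectral theorem for $U$ then gives the claim.

The overlaps follow in the same way. Suppose that $w$ is restricted to $l_1,l_2\le L$, so that $U$ is a matrix. Each normalized eigenvector $y$ with $Uy=e^{-2\pi i\mathcal E}y$ gives the potentials $E=E_0+(\mathcal E+N)/\nu^3$, $N\in\mathbb Z$, with weights

$$
\frac{d\varphi}{2\pi}\left|\frac1{2\pi}\int_0^{2\pi}e^{-i(\mathcal E+N)t}\,\langle T(t)y|m_1m_2\rangle\,dt\right|^2 . \tag{8}
$$

As $\varphi$ varies, the potentials form bands. One family of bands, labelled by $g$, serves the entire Rydberg series. A product basis with $N_r$ radial states per atom and the same $L$ is $N_r^2$ times larger than the space on which $U$ acts.

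The remaining cutoff $L$ can be fixed in advance. Let $K_L$ be the restricted operator and $q=2(L+1-l_0)$. Then

$$
\left|\langle f_0|e^{-i\tau K}-e^{-i\tau K_L}|f_0\rangle\right|\le2\,\frac{(8g|\tau|)^q}{q!}. \tag{9}
$$

Indeed, $K_0$ conserves $l_1$ and $l_2$, while $W$ changes each by one. The two Dyson series therefore agree below order $q$, and each remainder is at most $(8g|\tau|)^q/q!$.

Electric and magnetic fields $\nu^{-5}\boldsymbol{\mathcal F}$ and $\nu^{-7/2}\boldsymbol{\mathcal B}$ of arbitrary direction can be included, for any self-adjoint realization of $H$. By Lemma 1, they add $\sum_i(\boldsymbol{\mathcal F}\cdot\mathbf x_i+|\boldsymbol{\mathcal B}\times\mathbf x_i|^2/8)$ to $gW$, with $\mathbf x_i=\rho_i\boldsymbol\Omega_i$. The scaled linear Zeeman term is $O(\nu^{-1/2})$ on $J\mathcal D$. The added terms are multiplication operators, so their integrals over the two segments simply enter the two exponents of Eq. (7).

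### E. Large distances

We return to zero field and exclude exact Förster resonances by the following condition.

**(NR)** For all channels $c,c'$ with $l,l'\le l_0+2$, the sum $\alpha_c+\alpha_{c'}$ is not an integer, unless both belong to the target multiplet.

The pair states $(n+k,n-k)$ of the target multiplet are degenerate under $K_0$. They correspond to the functions $e^{ik\varphi}$, and we denote their closed span by $\mathcal P$ and its projector by $P$. The second-order interaction on $\mathcal P$ is $\Xi=-PWK_0^{-1}WP$.

To evaluate it, we take an intermediate channel pair with defect differences $\alpha,\beta$ and solve $-i\chi'=\rho_1\rho_2$ along a line of fixed $\varphi$. Put $S=e^{-2\pi i\alpha}$, $S'=e^{-2\pi i\beta}$, $I=2\pi a$ and $\bar I=2\pi\bar a$. The initial value $\chi_0$ must reproduce itself after both core passages:

$$
\chi_0=S'\big[S(\chi_0+iI)+i\bar I\big].
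$$

The projector $P$ averages along the line, which gives

$$
F=\frac1{2\pi}\int_0^{2\pi}\rho_1\rho_2\chi\,dt=\frac1{2\pi}\Big[\chi_0I+\tfrac i2I^2+S(\chi_0+iI)\bar I+\tfrac i2\bar I^2\Big].
$$

Eliminating $\chi_0$, we obtain

$$
F(\alpha,\beta;\varphi)=\pi\,\frac{(a^2+\bar a^2)\cos\pi(\alpha+\beta)+2a\bar a\cos\pi(\alpha-\beta)}{\sin\pi(\alpha+\beta)}. \tag{10}
$$

Thus $\Xi$ is multiplication by the following matrix on the states $|m_1m_2\rangle$:

$$
\Xi(\varphi)=-\sum_{c,c'}F(\alpha_c,\alpha_{c'};\varphi)\;w|cc'\rangle\langle cc'|w . \tag{11}
$$

The sum runs over the finitely many channels with $l,l'=l_0\pm1$.

**Theorem 3.** *Assume (NR) and $\nu^{7/3}\ll R\ll\nu^{8/3}$, and let $R^6/\nu^{15}\to b\in[0,\infty]$. Consider the weighted spectrum of $R^6(H-E_0)/\nu^{11}$.*

*(i) For $b<\infty$, it converges to that of the Hill operator*

$$
3b\,\frac{d^2}{d\varphi^2}+\Xi(\varphi) \tag{12}
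$$

*on periodic functions, in the constant state $|m_1m_2\rangle$.*

*(ii) For $b=\infty$, it converges to that of the $\varphi$-average of $\Xi$.*

For $0<b<\infty$ the operator (12) has discrete spectrum, so the theorem resolves individual potentials and their overlaps. Case (ii) is the van der Waals law $E-E_0=C_6/R^6$, with

$$
\frac{C_6}{\nu^{11}}\to-\sum_{c,c'}F_0(\alpha_c,\alpha_{c'})\;w|cc'\rangle\langle cc'|w ,
$$

$$
F_0(\alpha,\beta)=\pi\,\frac{A\cos\pi(\alpha+\beta)+B\cos\pi(\alpha-\beta)}{\sin\pi(\alpha+\beta)}. \tag{13}
$$

The two constants are the same for all species and series (Appendix C):

$$
A=\frac1\pi\int_0^{2\pi}a^2\,d\varphi\approx4.040,\qquad B=\frac1\pi\int_0^{2\pi}a\bar a\,d\varphi\approx1.045 .
$$

Every sequence of distances with $(4+\varepsilon)\nu^2\le R\ll\nu^{8/3}$ has a subsequence in the range of one of the three theorems. At still larger distances, accidental resonances with remote pair states may matter for particular $n$, and we make no claim about the untruncated spectrum.

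## III. Applications

The numbers in this section are evaluations of the closed formulas by hand. No diagonalization was performed.

### A. Sign and size of the van der Waals coefficient

For spinless $s$ states, the angular factor is $\langle w^2\rangle=2/3$. With $\alpha=\delta_s-\delta_p$, Eq. (13) becomes

$$
\frac{C_6}{\nu^{11}}\to-\frac{2\pi}3\,\frac{A\cos2\pi\alpha+B}{\sin2\pi\alpha}. \tag{14}
$$

The numerator vanishes at $\alpha_*\approx0.292$ and at $1-\alpha_*$. The interaction is therefore attractive for $\alpha \bmod 1$ in $(0,\alpha_*)\cup(\frac12,1-\alpha_*)$, and repulsive in the two complementary intervals.

The quantum defects listed in Ref. [6] give $\alpha=0.539$ for Sr $^1S_0$ and $\alpha=0.325$ for Yb $^1S_0$. Equation (14) yields about $-24.5$ and $+1.8$. This accounts for the attraction in strontium and for the weak interaction in ytterbium, which lies close to the universal zero. Both features were found numerically in Ref. [6].

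At finite $\nu$, the replacement $F_0\to F_0+F_1/\nu$ improves the result. With $\Sigma=\alpha+\beta$ and $\Delta=\alpha-\beta$,

$$
\begin{aligned}
F_1\approx{}&23.39+5.75(\kappa+\kappa')+3.77(\kappa-\kappa')\frac{\sin\pi\Delta}{\sin\pi\Sigma}\\
&+\frac{\cos\pi\Sigma\,(11.47\cos\pi\Sigma-10.76\cos\pi\Delta)}{\sin^2\pi\Sigma}.
\end{aligned} \tag{15}
$$

Here $\kappa=[l(l+1)-l_0(l_0+1)]/2$ refers to the intermediate channel of atom 1, and $\kappa'$ to that of atom 2. Equation (15) comes from a term-by-term semiclassical expansion (Appendix C) and is not covered by the theorems.

Table I compares with the polynomial fits of Ref. [6], which rest on sums over about 15 000 pair states. For $^1P_1$ atoms with $m_1=m_2=1$, the angular weights are $4/15$ for the two $SD$ channels together and $16/75$ for $DD$.

**Table I.** $C_6/n^{11}$ for strontium. The quantum defects of Ref. [6] are evaluated at the energy of the target state.

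| State | Defect differences | Eq. (13) | With Eq. (15) | Fit of Ref. [6] |
|---|---|---|---|---|
| $60\,^1P_1$ | $\alpha_S=-0.5409,\ \alpha_D=0.3595$ | 3.03 | 2.66 | 2.68 |
| $70\,^1P_1$ | $\alpha_S=-0.5405,\ \alpha_D=0.3565$ | 3.18 | 2.84 | 2.87 |
| $60\,^1S_0$ | $\alpha_P=0.5409$ | −12.7 | −15.0 | −15.5 |
| $70\,^1S_0$ | $\alpha_P=0.5405$ | −14.1 | −16.3 | −16.4 |

The $^1S_0$ fit has a stated error of 2%. The expansion requires $\nu$ to be large compared with the inverse distance of $\Sigma$ from an integer. It is therefore poor for the nearly resonant $s$ states of rubidium and cesium at $n\approx60$.

### B. Onset of the van der Waals law

The usual estimate $R\sim\nu^{7/3}$ compares the shift with the detuning of dipole-coupled states, which is of order $\nu^{-3}$. The states $(n+k,n-k)$ are detuned by only $3k^2/\nu^4$. They mix in at $R\sim\nu^{5/2}$ unless $\Xi$ is constant.

For spinless $s$ states, $\Xi$ is never constant. Extended by zero, $\rho$ has a square-integrable derivative with $\int\dot\rho^2d\theta=2\pi$. Its autocorrelation is therefore twice continuously differentiable, with $a=\frac52-\frac12\varphi^2+o(\varphi^2)$ and $\bar a=o(\varphi^2)$. If $\cos2\pi\alpha\neq0$, Eq. (10) has a nonzero $\varphi^2$ term. Otherwise it is proportional to $a\bar a$, which vanishes at $\varphi=0$ but not elsewhere.

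Hence $\psi$ is split among several potentials at every finite $b$. For large $b$, second-order perturbation theory for the operator (12) gives the dominant potential

$$
E-E_0\simeq\frac{C_6}{R^6}+\frac{\nu^{26}}{R^{12}}\sum_{k\ne0}\frac{|\Xi_k|^2}{3k^2},
$$

where $\Xi_k$ are the Fourier coefficients of $\Xi$. This correction is always repulsive, and it is larger by one power of $\nu$ than the usual scaling suggests.

## IV. Conclusions and outlook

We have determined the large-$\nu$ limit of the Rydberg pair spectrum from the untruncated Hamiltonian, over a range that extends from inside the Le Roy radius into the van der Waals regime. The only atomic input is the set of quantum defects. No radial wave function or radial cutoff appears in the results, and the angular cutoff obeys the bound (9).

Two extensions remain open. One is an explicit error bound at finite $\nu$. The other is the multichannel case of Ref. [3], where we expect $S_i$ to become the full short-range scattering matrix.

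## Appendix A: Rydberg wave functions

### 1. Uniform estimates

Let $u(r)$ be a normalized reduced radial function in a fixed channel, with effective quantum number $\mu\to\infty$. In the variable $y=r/\mu^2$, it solves

$$
u_{yy}=\big[\mu^2(1-2/y)+G(y)\big]u ,
$$

where $|G|\le C/y^2$ uniformly in $\mu$ for $y\ge y_0>0$. The turning-point theorem (Ref. [13], Ch. 11, Theorem 3.1) gives the decaying solution and its derivative in Airy form on $y\ge y_0$, with error $O(1/\mu)$ relative to the Airy envelope. Put $p(y)=\sqrt{2/y-1}$ and $\sigma(y)=\int_y^2p\,dy'$. With an amplitude $\mathcal N>0$, it follows that

$$
u=\mathcal Np^{-1/2}\big[\cos(\mu\sigma-\pi/4)+o(1)\big]\quad\text{on compact subsets of }(0,2), \tag{A1}
$$

$$
|u|\le C\mathcal N|y-2|^{-1/4}\quad(1\le y\le3),\qquad|u|\le C\mathcal Ne^{-c\mu y}\quad(y\ge2+\varepsilon). \tag{A2}
$$

On $1\le r\le\mu^2$ we use the Liouville–Green bound (Ref. [13], Ch. 6, Theorem 2.2) with squared momentum $2/r-1/\mu^2$. The variation of its error-control function is at most $C\int_1^\infty r^{-3/2}dr$, uniformly in $\mu$. Integrating inward from $r=\mu^2$ gives $|u|\le C\mathcal Ny^{1/4}$ and $|u'(1)|\le C\mathcal N\mu^{-1/2}$. On $r\le1$, the regular solution is $O(r)$ and depends continuously on the energy. Together,

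$$
|u|\le C\mathcal N\mu^{-1/2}\min(r,r^{1/4})\qquad(r\le\mu^2). \tag{A3}
$$

By Eqs. (A2) and (A3), small neighborhoods of $y=0$ and $y=2$ and the outer tail contribute arbitrarily little to the norm. Since $\int_0^2dy/p=\pi$, Eq. (A1) and the Riemann–Lebesgue lemma give $\mu^2\mathcal N^2\to2/\pi$.

### 2. Proof of Lemma 1

On the outgoing half of the orbit, $d\theta=d\rho/p$ and $\sigma+2\rho p=\pi-\theta$. Since $\partial_\mu[\mu\sigma(r/\mu^2)]=\sigma+2yp$, a level with $\mu=\nu+s+o(1)$ has the phase

$$
\mu\sigma(r/\mu^2)=\nu\sigma(\rho)+s(\pi-\theta)+o(1).
$$

In the product of two functions (A1), the term with phase $2\nu\sigma$ averages to zero. Thus

$$
u_su_{s'}\,dr\ \to\ \frac1\pi\cos[(s-s')(\pi-\theta)]\,d\theta,\qquad0<\theta<\pi,
$$

weakly, with uniform control of the end regions by Eqs. (A2) and (A3). Because $\rho(2\pi-\theta)=\rho(\theta)$, the right side gives precisely the matrix elements of functions of $\rho$ in the basis (4).

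Applying this to both atoms yields $\langle Jf',\Phi Jf\rangle\to\langle f',\Phi f\rangle$ for $f,f'\in\mathcal D$. The same statement for $|\Phi|^2$ gives $\|\Phi Jf\|\to\|\Phi f\|$. By density, we may then take any $f'\in\mathcal K$, in particular $f'=\Phi f$. Expanding $\|\Phi Jf-J\Phi f\|^2$ proves the lemma. The extension for bounded $\Phi$ also follows by density. ∎

### 3. Coulomb singularities

**Lemma 2.** *Let $\chi$ be a normalized combination of pair states from a fixed finite set of channels, with effective quantum numbers in $[\nu/2,\zeta\nu]$, $\zeta>1$. Let $\rho_0>2\zeta^2$ and $R\ge2\rho_0\nu^2$. Outside the region $r_1,r_2\le\rho_0\nu^2$, the norms of $H_{\rm int}\chi$ and of any fixed polynomial times $\chi$ are $O(e^{-c\nu})$.*

*Proof.* There are $O(\nu^2)$ product states, so it suffices to treat one. Outside the region, at least one electron is in the exponential tail $\phi_{\rm t}$ of its orbital, Eq. (A2). This settles the polynomials. For a Coulomb term involving that electron, we integrate over it first and use

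$$
\int\frac{|\phi_{\rm t}(\mathbf r)|^2}{|\mathbf r-\mathbf r_0|^2}\,d^3r\le4\pi\sup|\phi_{\rm t}|^2+\|\phi_{\rm t}\|^2 ,
$$

uniformly in $\mathbf r_0$. An electron that is not in its tail is at least $\nu^2$ away from the other core, so its attraction term is bounded. ∎

### 4. Energy tails

**Lemma 3.** *Fix a level $(s,c)$ with radial function $u$, a channel $c'$, and $q\in\{1,2\}$. The part of $(r/\nu^2)^qu\,|c'\rangle$ with scaled energy $|\epsilon|>\Lambda$, including the continuum, has norm at most $C/\Lambda$, uniformly in $\nu$.*

*Proof.* Let $E$ be the energy of $u$. The centrifugal and core potentials of the two channels differ by a function $Z$ with $|Z|\le C/r^2$, and

$$
(h_{c'}-E)\,r^qu=-qr^{q-1}u'-\tfrac12q(q-1)r^{q-2}u+r^qZu .
$$

Equation (A3) gives $\|u/r\|=O(\nu^{-3/2})$ and $\langle1/r\rangle=O(\nu^{-2})$. Integrating the radial equation by parts gives

$$
\|u'\|^2\le C\langle1/r\rangle=O(\nu^{-2}),\qquad\|ru'\|^2\le1+C\langle r\rangle=O(\nu^2).
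$$

Hence $\nu^{3-2q}\|(h_{c'}-E)r^qu\|=O(1)$, and Chebyshev's inequality proves the claim. ∎

## Appendix B: Convergence of the spectra

### 1. A convergence criterion

We use the following form of the Trotter–Kato argument [14].

**Lemma 4.** *Let $X_\nu$ be self-adjoint operators on the two-atom space. Let $X$ be self-adjoint on a closed subspace of $\mathcal K$ containing $f_0$. Suppose that for every $f$ in a core of $X$ and every $\varepsilon>0$ there are states $f_\nu$ in the domain of $X_\nu$ with*

$$
\limsup_{\nu\to\infty}\big(\|f_\nu-Jf\|+\|X_\nu f_\nu-JXf\|\big)\le\varepsilon .
$$

*Then the weighted spectrum of $X_\nu$ in $Jf_0$ converges to that of $X$ in $f_0$.*

*Proof.* For nonreal $z$ and $f'=(X-z)f$, we have $(X_\nu-z)f_\nu=Jf'+O(\varepsilon)$. Hence $(X_\nu-z)^{-1}Jf'-J(X-z)^{-1}f'\to0$. Such $f'$ are dense and the resolvents are uniformly bounded, so this also holds for $f'=f_0$. The Stieltjes transforms of the probability measures therefore converge, which implies weak convergence. ∎

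### 2. Proof of Theorems 1 and 2

Write $D=\nu^3(H_0-E_0)$ and take $f_\nu=Jf$ with $f\in\mathcal D$. By Eq. (5), $DJf-JK_0f\to0$.

Choose $\rho_0>2$ with $2\rho_0\lambda_\infty<1$, where $\lambda_\infty=0$ in Theorem 2. On $|\mathbf x_1|,|\mathbf x_2|\le\rho_0$, the function $v_\lambda$ converges uniformly to the continuous function $v_{\lambda_\infty}$. Lemma 2, with $\zeta$ close to 1, and Lemma 1 then give

$$
g^{-1}\nu^3H_{\rm int}Jf-Jv_{\lambda_\infty}f\to0 .
$$

For Theorem 1, apply Lemma 4 to $X_\nu=\nu^3(H-E_0)/g$ and $X=v_{\lambda_\infty}$, noting that $DJf/g\to0$. For Theorem 2, apply it to $X_\nu=\nu^3(H-E_0)$ and $X=K$. In both cases $\mathcal D$ is a core, since $v_{\lambda_\infty}$ and $W$ are bounded on $\mathcal K$. ∎

### 3. Proof of Theorem 3

Now $X_\nu=(D+\nu^3H_{\rm int})/g^2$. The assumptions read $g\to0$, $\nu g\to\infty$ and $1/(\nu g^2)\to b$. In particular, $\lambda^2=(g/\nu)^{2/3}\le g^{4/3}=o(g)$. Let $\gamma>0$ be the smallest distance from an integer among the sums in (NR).

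*Step 1: the first-order coupling.* Take $f\in\mathcal P\cap\mathcal D$. Expand $v_\lambda=v_0+\lambda v'+O(\lambda^2)$, where $v'$ is the dipole-quadrupole term. By Lemma 2,

$$
\nu^3H_{\rm int}Jf=g\xi+o(g^2),\qquad\xi=(v_0+\lambda v')Jf .
$$

The state $\xi$ lies in channels with $l\le l_0+2$. Each term changes the parity of at least one atom, so $\xi$ has no component with both atoms in the target multiplet. It is a finite sum of products whose two factors both satisfy Lemma 3.

Let $\Gamma$ be the spectral projector onto

$$
|\epsilon_1|,|\epsilon_2|\le\nu/4,\qquad|\epsilon_1+\epsilon_2|\ge\gamma/2 .
$$

We claim that $\|(1-\Gamma)\xi\|=O(1/\nu)$. The part with some $|\epsilon_i|>\nu/4$ is $O(1/\nu)$ by Lemma 3.

For the rest, suppose that $|\epsilon_1+\epsilon_2|<\gamma/2$ and that one energy satisfies $|\epsilon_i|\le c_0\sqrt\nu$. Then both satisfy $\epsilon_i=s_i+O(c_0^2)+o(1)$, by Eq. (2). For a small enough constant $c_0$, this contradicts $|s_1+s_2|\ge\gamma$. Hence both energies exceed $c_0\sqrt\nu$ in modulus. Applying Lemma 3 to both factors bounds this part by $O(\nu^{-1/2})^2$, which proves the claim.

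*Step 2: the dressed state.* Put $\chi=-D^{-1}\Gamma\xi$. This state is bounded in norm, and $D\chi+\xi=O(1/\nu)$.

By Lemma 1, $\xi-JWf\to0$. The operators $D^{-1}\Gamma$ are uniformly bounded. On each fixed pair state in the channels of $\xi$, their eigenvalue tends to $1/(s_1+s_2)$. Therefore

$$
\chi-J\chi_\infty\to0,\qquad\chi_\infty=-K_0^{-1}Wf .
$$

The state $\chi$ contains only bound states with effective quantum numbers in $[\nu/2,\sqrt2\,\nu]$. Lemma 2 with $\rho_0=5$ lets us replace $v_\lambda$ by a bounded continuous cutoff of $v_0$, with error $o(1)$. Lemma 1 then gives $g^{-1}\nu^3H_{\rm int}\chi-JW\chi_\infty\to0$.

Define $\mathcal Tf=Jf+g\chi$. Since $1/(\nu g)\to0$, we obtain

$$
\mathcal Tf-Jf\to0,\qquad X_\nu\mathcal Tf=g^{-2}DJf+JW\chi_\infty+o(1). \tag{B1}
$$

*Step 3: the nonresonant remainder.* Write $W\chi_\infty=\Xi f+f_\perp$ with $Pf_\perp=0$. The vector $f_\perp$ lies in channels with $l\le l_0+2$. By (NR), it involves only basis functions with $s_1+s_2\ne0$.

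Approximate $f_\perp$ within $\varepsilon$ by a finite sum $f'_\perp$ of these functions, and add $-g^2JK_0^{-1}f'_\perp$ to $\mathcal Tf$. This addition tends to zero, while $X_\nu$ maps it to $-Jf'_\perp+o(1)$. The resulting state $f_\nu$ satisfies

$$
\limsup\|X_\nu f_\nu-g^{-2}DJf-J\Xi f\|\le\varepsilon .
$$

*Step 4: the slow phase.* By Eq. (5), $D$ has the eigenvalue $-3k^2/\nu+o(1/\nu)$ on $Je^{ik\varphi}$. For $b<\infty$, this gives $g^{-2}DJf-3bJ\partial_\varphi^2f\to0$. Trigonometric polynomials form a core of the operator (12), so Lemma 4 proves (i).

For $b=\infty$, take $f$ constant, so that $DJf=0$ exactly. Approximate the nonconstant part of $\Xi f$ within $\varepsilon$ by a finite sum $\sum_{k\neq0}f_ke^{ik\varphi}$, and set

$$
\tilde f=\sum_{k\ne0}\frac{f_k}{3k^2}\,e^{ik\varphi}.
$$

Add $\nu g^2\,\mathcal T\tilde f$ to $f_\nu$. This addition tends to zero because $\nu g^2\to0$. By Eq. (B1), $X_\nu$ maps it to

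$$
\nu DJ\tilde f+O(\nu g^2)=-J\sum_{k\ne0}f_ke^{ik\varphi}+o(1).
$$

Up to $2\varepsilon$, only the average of $\Xi$ remains. Lemma 4 on the space of constant functions proves (ii). ∎

## Appendix C: Radial sums

We define

$$
d(s)=\frac1\pi\int_0^\pi\rho\cos[s(\pi-\theta)]\,d\theta,\qquad d_1(s)=\frac1\pi\int_0^\pi\sin\eta\,\sin[s(\pi-\theta)]\,d\theta .
$$

In the basis (4), Eq. (13) is the double sum $F_0=\sum d(s)^2d(s')^2/(s+s')$ over $s\in\alpha+\mathbb Z$ and $s'\in\beta+\mathbb Z$. Its residue at $\beta=-\alpha$ gives

$$
\sum_{s\in\alpha+\mathbb Z}d(s)^4=A+B\cos2\pi\alpha .
$$

At integers, $d(0)=3/2$ and $|d(k)|=J_k'(k)/k$ in terms of Bessel functions, so $A+B=5.0852$. The function $d$ is even and $d_1$ is odd, and quadrature gives

| $s$ | 1/4 | 3/4 | 5/4 | 7/4 | 9/4 | 11/4 |
|---|---|---|---|---|---|---|
| $d$ | 1.39400 | 0.71613 | 0.0219 | −0.1751 | −0.0161 | 0.0829 |
| $d_1$ | 0.2954 | 0.5441 | 0.2387 | −0.1281 | −0.1288 | 0.0610 |

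The choice $\alpha=1/4$ yields $A=4.0402$, and hence $B=1.0450$.

For the $1/\nu$ correction, we take as given the semiclassical dipole element [9], which in our notation reads

$$
\langle\nu+s,l|r|\nu,l_0\rangle=\nu^2\Big[\Big(1+\frac s\nu\Big)d(s)+\frac\kappa\nu\,d_1(s)+O(\nu^{-2})\Big].
$$

Expanding each term of the second-order sum with Eq. (5), and using $\sum_s d(s)^2=5/2$, gives

$$
F_1=\frac{175}8-3M(\alpha,\beta)+2\kappa N(\alpha,\beta)+2\kappa'N(\beta,\alpha),
$$

$$
M=\sum\frac{ss'\,d(s)^2d(s')^2}{(s+s')^2},\qquad N=\sum\frac{d_1(s)d(s)\,d(s')^2}{s+s'} .
$$

For summable weights $\omega,\omega'$ with transforms $\hat\omega(t)=\sum_s\omega(s)e^{ist}$, termwise integration shows that

$$
\sum\frac{\omega(s)\omega'(s')}{s+s'-z}=\frac{e^{-i\pi(\Sigma-z)}}{2\sin\pi(\Sigma-z)}\int_0^{2\pi}e^{-izt}\,\hat\omega\,\hat\omega'\,dt. \tag{C1}
$$

Let a bar denote evaluation at $2\pi-t$, and put

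$$
a_1=\dot a,\qquad a_2(t)=\frac1{2\pi}\int_0^{2\pi-t}\rho(\theta)\sin\eta(\theta+t)\,d\theta .
$$

By Parseval's identity, the weights $d^2$, $sd^2$ and $d_1d$ have the transforms

$$
a+e^{2\pi i\alpha}\bar a,\qquad-i(a_1-e^{2\pi i\alpha}\bar a_1),\qquad-i(a_2-e^{2\pi i\alpha}\bar a_2).
$$

Equation (C1) and its derivative at $z=0$ then give

$$
M=M_0-\pi^2\cos\pi\Sigma\,\frac{A_1\cos\pi\Sigma+B_1\cos\pi\Delta}{\sin^2\pi\Sigma},\qquad N=N_0+N_1\frac{\sin\pi\Delta}{\sin\pi\Sigma},
$$

with constants independent of $\alpha$ and $\beta$. The residues fix three of them:

$$
\sum_{s\in\alpha+\mathbb Z}s^2d^4=A_1+B_1\cos2\pi\alpha,\qquad N_1=\pi\sum_{s\in1/4+\mathbb Z}d_1d^3 .
$$

The other two are the values of $M$ and $N$ at $\alpha=\beta=1/4$. We find $A_1\approx0.3873$, $B_1\approx-0.3634$, $M_0\approx-0.506$, $N_0\approx2.877$ and $N_1\approx1.883$, which gives Eq. (15).
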